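\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{aux}{Lemma}
\renewcommand{\theaux}{0.\arabic{aux}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Minimax Rates for Kronecker Covariances of Arbitrary Shape and Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a Kronecker covariance from $n$ Gaussian arrays in relative Frobenius norm. The result holds, with universal constants, for every sample size, order and shape, and for every choice of bounds $R_j\ge2$ on the effective ranks of the factors. McCormack and Hoff showed that the partial trace estimator benefits from large dimensions when the eigenvalues of the factors are not too dispersed. We show that a different estimator needs no such condition and becomes more accurate as the effective ranks decrease. It attains the optimal rate without knowing these ranks, even for shapes at which the maximum likelihood estimator does not exist. There is exactly one exceptional case: the minimax risk from a single matrix is bounded away from zero, although two matrices already give the general rate. We also remove the dependence on the order of the array from the best known sample threshold for the maximum likelihood estimator.

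\smallskip
\noindent\textit{Keywords:} effective rank; equivariance; high-dimensional; Kronecker product; minimax rate; partial trace; tensor.
\end{abstract}

\section{Introduction}
A random array $Y$ with $k$ modes of dimensions $p_1,\ldots,p_k$ has the Kronecker covariance $\Sigma=\Sigma_1\otimes\cdots\otimes\Sigma_k$ if
\[
\operatorname{Cov}(Y_{i_1\ldots i_k},Y_{i_1'\ldots i_k'})=\prod_{j=1}^k[\Sigma_j]_{i_ji_j'}
\]
for positive definite matrices $\Sigma_j$. The model has about $\sum_jp_j^2/2$ parameters, while one array has $p=\prod_jp_j$ entries. A large array can therefore say a great deal about its own covariance, and the aim of this article is to determine how much.

Throughout, $Y^{(1)},\ldots,Y^{(n)}$ are independent $N_p(0,\Sigma)$ arrays, with $n\ge1$, $k\ge2$ and $p_1\ge\cdots\ge p_k\ge2$. A possibly randomized estimator $\delta$ is assessed by the losses
\[
\ell(\delta,\Sigma)=\frac{\|\delta-\Sigma\|_F^2}{\|\Sigma\|_F^2},\qquad L(\delta,\Sigma)=\min\{1,\ell(\delta,\Sigma)\}.
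\]
The spectrum enters through the effective ranks $r_j=(\tr\Sigma_j)^2/\|\Sigma_j\|_F^2\in[1,p_j]$. The ratio $r_j/p_j$ is the squared cosine of the angle between the vector of eigenvalues of $\Sigma_j$ and the vector of ones.

In this notation, the central high-dimensional result of McCormack and Hoff \cite[Thm 4]{MH} states that for fixed $k$, and under two growth conditions, the partial trace estimator $P$ of \cite{LT} satisfies
\begin{equation}\label{eq:MH}
\ell(P,\Sigma)=O_P\bigg(\max_j\frac{r_j}{n\prod_{i\ne j}r_i}\bigg).
\end{equation}
We show that, unless $(n,k)=(1,2)$, the optimal rate is
\begin{equation}\label{eq:rho}
\rho(r)=\sum_{j=1}^k\frac{r_j}{\nu_j},\qquad \nu_j=n\prod_{i\ne j}\bar p_i,\qquad \bar p_i=\min\Big\{p_i,\frac{np}{p_i}\Big\}.
\end{equation}
Thus the effective ranks in the denominator of \eqref{eq:MH} can be replaced by the dimensions, subject to a cap that affects only the largest mode.

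The closest work since \cite{MH} concerns the maximum likelihood estimator (MLE). Franks, Oliveira, Ramachandran and Walter \cite{FORW} bound its error, without eigenvalue assumptions, when $np\ge Ck^2p_1^3$. For matrices they need only $np\ge Cp_1^2$ up to logarithmic factors. He and Cheng \cite{HC} lower the general threshold to $np\ge Ck^2p_1^2$. Both papers use affine-invariant metrics, which do not register the effective ranks. Their thresholds exclude small samples of matrices, as well as all shapes at which the MLE fails to exist \cite{DMW,DKH}. Puchkin and Rakhuba \cite{PR} give Frobenius bounds for sums of Kronecker products in terms of effective ranks. Like \eqref{eq:MH}, these do not improve when the dimensions grow and the effective ranks stay fixed.

Section \ref{sec:equiv} describes the role of equivariance, and Section \ref{sec:main} states the main theorem. The upper bound uses one of two estimators, according to the number $m=np/(p_1p_2)$ of $p_1\times p_2$ slices in the data. Section \ref{sec:mle} treats large $m$ by building on the method of \cite{HC}. Section \ref{sec:two} treats bounded $m\ge2$ by a different construction. Lower bounds appear in Section \ref{sec:lower}, and the proofs are in the Appendix.

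\section{Equivariant Estimators for Kronecker Covariances}\label{sec:equiv}
The letters $C,c$ denote positive universal constants, and $\lesssim,\gtrsim,\asymp$ hide only such constants. We write $\|\cdot\|$ for the Euclidean or operator norm and $M^{[i]}$ for the leading $i\times i$ block of a matrix $M$. The sample is regarded as one array
\[
Y=(I_n\otimes A_1\otimes\cdots\otimes A_k)Z,
\]
where $A_j$ is the lower triangular Cholesky factor of $\Sigma_j$ and $Z$ is standard normal. Its flattening along mode $j$ is the $p_j\times(np/p_j)$ matrix $Y_{(j)}$. By triangularity, a leading sub-array of $Y$ has the same representation in terms of the leading blocks of the $A_j$ and of $Z$.

An estimator of $\Sigma_j$ that is equivariant under invertible linear maps has the form $A_jWA_j^\top$, where the law of $W$ is rotation invariant. For such an estimator, the effective rank enters the risk through the following computation.

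\begin{lemma}\label{lem:haar}
Let $W$ be a symmetric $d\times d$ matrix with $d\ge2$, let $w=\tr(W)/d$, and let $U$ be Haar orthogonal. Then $E(UWU^\top)=wI$, and for any matrix $A$ with $d$ columns,
\[
E\|A(UWU^\top-wI)A^\top\|_F^2\le \frac{2(\tr AA^\top)^2}{d^2}\,\|W-wI\|_F^2 .
\]
\end{lemma}

Consequently $W/w$ need not be close to the identity. If it is merely bounded, the loss of $A_j(W/w)A_j^\top$ is already $O(r_j/d)$. Estimates of different factors will be combined through
\begin{equation}\label{eq:prod}
L(X\otimes X',X_0\otimes X_0')\le5\{L(X,X_0)+L(X',X_0')\}.
\end{equation}
This holds because relative errors $e,e'\le1$ in the factors give a relative error of at most $2e+e'$ in the product.

\section{The Minimax Rate: A Blessing of Dimensionality for Every Spectrum}\label{sec:main}
For $R=(R_1,\ldots,R_k)$ with $2\le R_j\le p_j$, define
\[
\cM(R)=\inf_\delta\ \sup_{\Sigma:\ r_j\le R_j\text{ for all }j}E\,L(\delta,\Sigma).
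\]
Note that $\nu_1=np/p_1=mp_2$, $\bar p_1=\min(p_1,\nu_1)$, and $\nu_j=\bar p_1\nu_1/p_j$ for $j\ge2$.

\begin{theorem}\label{thm:main}
If $(n,k)\ne(1,2)$, there is an estimator $\delta$, constructed without knowledge of the effective ranks, such that $E\,L(\delta,\Sigma)\le C\rho(r)$ for every Kronecker covariance $\Sigma$. Moreover, for all $n,k,p_1,\ldots,p_k$ and $R$,
\[
\cM(R)\asymp
\begin{cases}
\min\{1,\rho(R)\},&(n,k)\ne(1,2),\\
1,&(n,k)=(1,2).
\end{cases}
\]
The same minimax rates hold for the untruncated loss $\ell$.
\end{theorem}

Whenever the rate in \eqref{eq:MH} is below one, we have $(n,k)\ne(1,2)$ and $r_i\le\bar p_i$ for all $i$. Each term of \eqref{eq:rho} is then at most the corresponding term of \eqref{eq:MH}, and the difference can be large. For example, take $k$ fixed, $p_j=d$, and geometrically spaced eigenvalues, so that $r_j=O(1)$. Then \eqref{eq:MH} is of order $1/n$, while the optimal rate is $1/(nd^{k-1})$.

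This gap is a property of the partial trace estimator and not of its analysis. As all factors approach rank one, $P$ tends in law to $(\chi^2_n/n)\Sigma$. Its maximum risk over each of our classes is therefore at least $c/n$.

For two observed matrices, Theorem \ref{thm:main} gives the rate $\min\{1,(R_1+R_2)/p_2\}$, however large $p_1$ is. Consistency with a fixed sample size is thus not confined to arrays of order three or more. At the other extreme, taking $R_j=p_j$ removes all restrictions on $\Sigma$.

\begin{corollary}\label{cor:all}
The minimax risk over all Kronecker covariances is of order $\min\{1,\sum_jp_j^2/(np)\}$. Along any sequence of problems, with $k$ allowed to grow, uniformly consistent estimation is possible if and only if $p_1^2=o(np)$.
\end{corollary}

\section{A Rescaled Maximum Likelihood Estimator}\label{sec:mle}
When the MLE is unique, write it as $\hat\Sigma=\hat\sigma\bigotimes_jA_je^{-H_j}A_j^\top$ with each $H_j$ symmetric and traceless. By equivariance, $\hat\sigma$ and the $H_j$ are functions of $Z$. Put $\xi=\hat\sigma\prod_j\{\tr(e^{-H_j})/p_j\}$.

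\begin{theorem}\label{thm:mle}
There is a universal integer $C_0\ge2$ with the following property. If $N=np\ge C_0p_1^2$, there is an event $\cE$, invariant under orthogonal transformations of each mode of $Z$, with $\Pr(\cE)\ge1-e^{-c\sqrt N}$. On $\cE$ the MLE exists uniquely, $\hat\sigma,\xi\in[\frac12,2]$, and $\sum_j\|H_j\|\le1$. For all $j$ and $t\ge0$,
\begin{gather}
\Pr\Big(\cE,\ \|H_j\|>C\sqrt{p_j(p_j+t)/N}\Big)\le e^{-t},\label{eq:tail}\\
E\big[1_\cE\|\log(\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2})\|_F^2\big]\lesssim \frac1n\sum_jp_j^2.\label{eq:FR}
\end{gather}
Finally, $E[1_\cE(\xi/\kappa-1)^2]\lesssim1/N$ for a number $\kappa\in[\frac12,2]$ that depends only on $n,p_1,\ldots,p_k$.
\end{theorem}

The proof follows the strategy of He and Cheng \cite{HC}: a Gram matrix bound makes a constrained MLE Lipschitz, and symmetry and concentration then locate it. They obtain bounds of the form \eqref{eq:tail} when $N\ge Ck^2p_1^2$, and a high-probability version of \eqref{eq:FR} with $kp_1^2$ in place of $\sum_jp_j^2$. The additional step here is to merge the modes into at most five groups, which removes $k$ from the threshold.

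Now suppose only that $m\ge C_0$, so that $p_1$ may be arbitrarily large. Apply a Haar random rotation to mode 1, to be undone at the end. Retain the first
\[
q=\min\{p_1,\lfloor\nu_1/C_0\rfloor\}\ge p_2
\]
indices of that mode. This sub-array satisfies the hypothesis of Theorem \ref{thm:mle}. Let $\kappa$ be its constant and let $\hat\Sigma_{-1}$ be the Kronecker product of its MLE factors for modes $2,\ldots,k$. Using all of the rotated data, define
\begin{equation}\label{eq:est1}
\delta=\frac1{\kappa\nu_1}\Big\{Y_{(1)}(I_n\otimes\hat\Sigma_{-1}^{-1})Y_{(1)}^\top\Big\}\otimes\hat\Sigma_{-1},
\end{equation}
with $\delta=0$ if the sub-array has no unique MLE. When $q=p_1$ this is simply $\hat\Sigma/\kappa$.

When $q<p_1$, the rows used to fit $\hat\Sigma_{-1}$ and the remaining rows can have different biases, and one constant cannot correct both. The random rotation resolves this, because it makes the contribution of the remaining rows of $Z$ small in Frobenius norm.

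\begin{lemma}\label{lem:ext}
Let $\Psi$ be a $d\times d$ positive definite matrix and let $A$ be the Cholesky factor of $O\Psi O^\top$, with $O$ Haar orthogonal. Let $(X,\Omega,\cE)$ be independent of $O$, where $X$ is a $d\times\nu$ standard normal matrix, $\Omega$ is a random positive semidefinite matrix, and $\cE$ is an event on which $\|\Omega\|\lesssim1$. Let $2\le h\le\min(d,2\nu)$. Suppose that the joint law of $(X,\Omega,1_\cE)$ is unchanged when a fixed $h\times h$ orthogonal matrix is applied to the first $h$ rows of $X$. With $W=X\Omega X^\top/\nu$ and $w=\tr(W^{[h]})/h$,
\[
E\big[1_\cE\|A(W-wI)A^\top\|_F^2\big]\lesssim(\tr\Psi)^2/h .
\]
\end{lemma}

The weights $\Omega$ may depend on $X$, so no sample splitting is needed.

\begin{theorem}\label{thm:many}
If $m\ge C_0$, the estimator \eqref{eq:est1} satisfies $E\,L(\delta,\Sigma)\lesssim\rho(r)$.
\end{theorem}

\section{Estimation from Two Matrix Slices}\label{sec:two}
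Suppose that $2\le m<C_0$. Discarding rows or columns cannot now bring the data within the scope of Theorem \ref{thm:mle}. We instead construct a rough pilot estimate, convert it into bounded weights for the partial traces, and calibrate the scale separately.

Put $s=\lfloor p_2/4\rfloor$, $h=2s$ and $q=4s$. Since $\nu_1,\nu_2\le m^2p_2$, we have $\rho(r)\gtrsim(r_1+r_2)/p_2$. We may assume that $s$ exceeds a large universal constant, as otherwise $\delta=0$ attains the rate. Apply independent Haar rotations to modes 1 and 2, again to be undone at the end.

\subsection{A Pilot Estimate}
Let $Y_1,Y_2$ be two of the slices and let $\mathcal Y$ be the $q\times q\times2$ array formed by their leading blocks. It has a Kronecker covariance with three factors. Let $\mu$ be the congruence-invariant measure on triples $(V_1,V_2,V_3)$ of positive definite matrices of sizes $q,q,2$ and determinant one. Draw one triple from the $\mu$-density proportional to
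\begin{equation}\label{eq:pilot}
\big\langle\mathcal Y,(V_1\otimes V_2\otimes V_3)^{-1}\mathcal Y\big\rangle^{-q^2/2}\,\big(\det V_1^{[h]}\det V_2^{[h]}\big)^{-s/4}.
\end{equation}
This is a fractional posterior \cite{BPY}. Like the procedures of Gerard and Hoff \cite{GH}, it is equivariant under triangular transformations. Write $V_j=\tilde A_jW_j\tilde A_j^\top$, where the $\tilde A_j$ are the Cholesky factors for $\mathcal Y$, scaled to have determinant one.

\begin{lemma}\label{lem:pilot}
The function \eqref{eq:pilot} is almost surely integrable. For a universal constant $K$, with probability at least $1-e^{-cq^2}$,
\[
\tr|\log W_1|+\tr|\log W_2|\le Kq .
\]
\end{lemma}

With two slices, the decay of the first factor of \eqref{eq:pilot} exactly balances the volume growth of $\mu$ in our bounds. The leading minors supply the extra decay that the lemma requires.

Lemma \ref{lem:pilot} still allows $W_j$ to have some extremely small eigenvalues. These disappear on passing to a smaller leading block, so we define the weighted partial traces
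\[
S_1=\tfrac1s\,Y_1\diag\big((V_2^{[s]})^{-1},0\big)Y_1^\top,\qquad S_2=\tfrac1s\,Y_1^\top\diag\big((V_1^{[s]})^{-1},0\big)Y_1 .
\]

\subsection{Calibration by Determinants}
It remains to estimate the overall scale and $\Sigma_0=\Sigma_3\otimes\cdots\otimes\Sigma_k$, where $\Sigma_0=1$ if $k=2$. With $b=\lfloor\sqrt s\rfloor$, let
\[
\Lambda(M)=\frac1b\sum_{i=b+1}^{2b}\frac1i\log|\det M^{[i]}| .
\]
For lower triangular $A,A'$ we have $\Lambda(AMA'^\top)=\Lambda(A)+\Lambda(M)+\Lambda(A')$. Averaging over $i$ removes a logarithmic factor from the variance of a single log-determinant.

Let $Y(t)$ be the linear combination of the slices of $Y^{(1)}$ with coefficient vector $t\ne0$. With $G$ a standard normal matrix, define
\begin{gather*}
g(t)=\exp\{2\Lambda(Y(t))-2E\Lambda(G)-\Lambda(S_1)-\Lambda(S_2)\},\\
[S_0]_{uv}=\tfrac12\{g(e_u+e_v)-g(e_u)-g(e_v)\}.
\end{gather*}

\begin{theorem}\label{thm:few}
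If $2\le m<C_0$, the estimator $\delta=S_1\otimes S_2\otimes S_0$ satisfies $E\,L(\delta,\Sigma)\lesssim(r_1+r_2)/p_2\lesssim\rho(r)$.
\end{theorem}

The matrix $S_0$ need not be a Kronecker covariance. Replacing $\delta$ by a nearest Kronecker product of positive semidefinite matrices increases the loss by a factor of at most four.

\section{Lower Bounds}\label{sec:lower}
\begin{theorem}\label{thm:lower}
In all cases $\cM(R)\gtrsim\min\{1,\rho(R)\}$. If $(n,k)=(1,2)$, then $\cM(R)\gtrsim1$.
\end{theorem}

The first bound uses Assouad's method \cite{Tsy} in all modes at once. The cap $\bar p_1$ reflects a phenomenon identified in \cite{FORW} for estimating the smaller factor of a matrix: rows of $Y_{(1)}$ beyond the first $\nu_1$ can be made uninformative. The second bound is an argument of Hunt--Stein type \cite{BM}. Under a diffuse prior on triangular factors, a single matrix says essentially no more about the variance of its first entry than that entry does.

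\section{Conclusion}
Apart from the case of a single matrix, the $j$th factor contributes to the minimax risk as if it were estimated from $\nu_j$ independent vectors, whatever the spectra of the other factors. Our constants are not optimized, and we do not claim that \eqref{eq:pilot} can be sampled efficiently. A simpler estimator for a bounded number of slices would be useful. The proofs also rely on the rotation invariance of the normal distribution, and the corresponding rates for other distributions are left open.

\appendix
\section{Proofs}
We use two standard facts. First, the singular values of an $a\times a'$ standard normal matrix with $a\ge a'$ lie within $\sqrt{a'}+t$ of $\sqrt a$, with probability at least $1-2e^{-ct^2}$ \cite{Ver}. Second, two sets at distance at least $x$ have standard Gaussian measures whose product is at most $e^{-x^2/4}$ \cite{Mau}. Hence, if $\Pr(Z\in\cG)\ge\frac12$ and $\phi$ is $\lambda$-Lipschitz on $\cG$ with conditional median $\kappa$, then
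\begin{equation}\label{eq:conc}
\Pr(Z\in\cG,\ |\phi(Z)-\kappa|>\lambda x)\le8e^{-x^2/4}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:haar}]
The matrix $B=UWU^\top-wI$ is symmetric, traceless and rotation invariant in law. It therefore has mean zero, and
\[
E(B_{ij}B_{uv})=\frac{\|W-wI\|_F^2}{(d-1)(d+2)}\Big(I_{iu}I_{jv}+I_{iv}I_{ju}-\frac2dI_{ij}I_{uv}\Big).
\]
With $\Gamma=A^\top A$, the required expectation is
\[
E\tr(B\Gamma B\Gamma)=\frac{\|W-wI\|_F^2}{(d-1)(d+2)}\big\{(\tr\Gamma)^2+(1-2/d)\|\Gamma\|_F^2\big\}.
\]
Now use $(d-1)(d+2)\ge d^2$ and $\|\Gamma\|_F\le\tr\Gamma$.
\end{proof}

For a tuple $K=(K_1,\ldots,K_k)$ of traceless, not necessarily symmetric, matrices, let $\bar K$ be the operator on $\mathbb R^N$ obtained by summing the actions of the $K_j$ on their modes. Put $|K|^2=\sum_j\|K_j\|_F^2/p_j=\|\bar K\|_F^2/N$.

\begin{aux}\label{aux:gram}
Fix $\epsilon>0$ and let $\cG$ be the set of $Z$ such that
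\[
\big|\|Z\|^2/N-1\big|\le\epsilon,\qquad \big|\|\bar KZ\|^2/N-|K|^2\big|\le\epsilon|K|^2\quad\text{for all }K.
\]
Let $\eta$ be sufficiently small given $\epsilon$, and let $C_0$ be sufficiently large given $\eta$. If $N\ge C_0p_1^2$ and $a=\eta\sqrt N$, then $p_1\le a$, $\sum_j\sqrt{p_j}\le8\sqrt a$, and $\Pr(Z\notin\cG)\le Ce^{-ca}$.
\end{aux}
\begin{proof}
Taking $C_0\ge\eta^{-6}$ gives $p_1\le a$ and $a^3\ge N$. Repeatedly merge two modes whose dimensions have product at most $a$. When this stops there are at most five groups, since six would imply $p>a^3$. In a group of $l$ modes, the sum of the $\sqrt{p_j}$ is at most $l2^{-(l-1)/2}\sqrt a\le\frac32\sqrt a$. This proves the bound on $\sum_j\sqrt{p_j}$.

Every $\bar K$ is also an operator of the same form for the merged modes, with the same value of $|K|$. For the probability bound we may thus assume that $k\le5$ and that all $p_j\le a$.

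Outside an event of probability $Ce^{-ca}$, the singular values of each $Z_{(j)}$ lie in $(1\pm2\eta)\sqrt{N/p_j}$. This controls $\|Z\|^2$ and the terms $\|K_jZ_{(j)}\|_F^2$ in the expansion of $\|\bar KZ\|^2$.

For the cross term of modes $i\ne j$, cut $Z$ into $M=N/(p_ip_j)$ slices $Z_l$ of size $p_i\times p_j$, and put $T=\sum_lZ_l\otimes Z_l$. The cross term is $\langle K_i,\sum_lZ_lK_j^\top Z_l^\top\rangle$. Since $ET$ annihilates traceless matrices, it is at most $\|T-ET\|\|K_i\|_F\|K_j\|_F$ in absolute value.

We bound $\|T-ET\|$ by Pisier's moment argument \cite{Pis}, which is also used in \cite{FORW}. Let $u\in[a,a+2]$ be even and let $\|\cdot\|_u$ be the Schatten norm. Take an independent copy $Z_l'$ and set $B_l=(Z_l+Z_l')/\sqrt2$ and $B_l'=(Z_l-Z_l')/\sqrt2$. Then
\[
Z_l\otimes Z_l-Z_l'\otimes Z_l'=B_l\otimes B_l'+B_l'\otimes B_l,
\]
so Jensen's inequality gives $E\|T-ET\|^u\le2^uE\|\sum_lB_l\otimes B_l'\|_u^u$. Each moment $E\tr(B_{l_1}B_{l_2}^\top\cdots B_{l_u}^\top)$ is nonnegative by Wick's formula and at most $E\|B_1\|_u^u$ by H\"older's inequality. Therefore
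\begin{align*}
E\Big\|\sum_lB_l\otimes B_l'\Big\|_u^u&=\sum_{l_1,\ldots,l_u}\big\{E\tr(B_{l_1}B_{l_2}^\top\cdots B_{l_u}^\top)\big\}^2\\
&\le E\|B_1\|_u^u\;E\Big\|\sum_lB_l\Big\|_u^u=M^{u/2}(E\|B_1\|_u^u)^2\le(Ca\sqrt M)^u .
\end{align*}
By Markov's inequality, $\|T-ET\|\lesssim a\sqrt M$ with probability at least $1-e^{-a}$. The cross term is then at most $C\eta N|K|^2$. There are at most ten pairs of modes, so a small $\eta$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
After the scale is profiled out, the MLE minimizes $f_Z(H)=\langle Z,e^{\bar H}Z\rangle/N$ over symmetric traceless tuples, and $\hat\sigma$ is the minimum value. Let $\cD$ be the compact convex set of such tuples with $\sum_j\|H_j\|\le\epsilon$.

For $H\in\cD$ and $0\le t\le1$, the tuple $K^t=(e^{-tH_j}K_je^{tH_j})_j$ is traceless and satisfies $|K^t-K|\le(e^{2\epsilon}-1)|K|$. For symmetric $K$, Duhamel's formula gives
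\[
De^{\bar H}[\bar K]=e^{\bar H}\int_0^1\bar K^t\,dt,\qquad
D^2f_Z(H)[K,K]=\frac2N\iint_{\substack{t,u\ge0\\t+u\le1}}\langle\bar K^uZ,e^{\bar H}\bar K^tZ\rangle\,dt\,du .
\]
Fix a small universal $\epsilon$. For $Z\in\cG$, the second derivative then lies between $\frac12|K|^2$ and $\frac32|K|^2$ throughout $\cD$. So $f_Z$ has a unique minimizer $H(Z)$ on $\cD$. For $Z,Z'\in\cG$,
\[
\big|(Df_Z-Df_{Z'})(H)[K]\big|=\frac1N\big|\langle Z-Z',De^{\bar H}[\bar K](Z+Z')\rangle\big|\lesssim\frac{\|Z-Z'\|\,|K|}{\sqrt N}.
\]
Adding the first-order optimality inequalities at the two minimizers and using strong convexity yields
\begin{equation}\label{eq:lip}
|H(Z)-H(Z')|\lesssim\|Z-Z'\|/\sqrt N .
\end{equation}

For orthonormal $x,y$, the function $x^\top H_j(Z)y$ is $C\sqrt{p_j/N}$-Lipschitz on $\cG$. Reflecting mode $j$ along $x$ preserves $\cG$ and changes the sign of this function, so zero is a conditional median. Since $H_j$ is traceless,
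\[
\|H_j\|\le\lambda_{\max}(H_j)-\lambda_{\min}(H_j)=2\max_{x,y}x^\top H_jy .
\]
It follows that $\|H_j\|$ is at most four times the maximum over a $\frac18$-net of orthonormal pairs. Such a net has at most $C^{p_j}$ elements. A union bound in \eqref{eq:conc} proves \eqref{eq:tail} for $H(Z)$, with $\{Z\in\cG\}$ in place of $\cE$ and a constant that does not depend on $\eta$.

Take $t=a$. By Lemma \ref{aux:gram}, outside an event of probability $Ce^{-ca}+ke^{-a}$ we have $Z\in\cG$ and
\[
\sum_j\|H_j(Z)\|\lesssim\sqrt{a/N}\sum_j\sqrt{p_j}\lesssim\eta .
\]
Choose $\eta$ so that the sum is below $\epsilon$. Let $\cE$ be the event that $Z\in\cG$ and $H(Z)$ is interior to $\cD$. Since $k\le\log_2N$, this event has the stated probability when $C_0$ is large. The objective $\langle Z,\Theta Z\rangle$ is convex along each geodesic $\Theta^{1/2}e^{t\bar K}\Theta^{1/2}$, being a nonnegative combination of exponentials in $t$. On $\cE$, the strict local minimizer $H(Z)$ is therefore the unique global minimizer.

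On $\cE$ we have $0\le f_Z(0)-\hat\sigma\le\frac34|H|^2\le|H|$. Also $f_Z(0)$ has mean one and variance $2/N$. The squared norm in \eqref{eq:FR} equals $p(\log\hat\sigma)^2+p|H|^2$, and $|H|^2\le\sum_j\|H_j\|^2$. Thus \eqref{eq:FR} follows from \eqref{eq:tail}.

Finally, define $\hat\sigma$ and $\xi=\hat\sigma\tr(e^{-\bar H})/N$ on all of $\cG$ using $H(Z)$. The functions
\[
\hat\sigma^{1/2}=\min_{H\in\cD}\|e^{\bar H/2}Z\|/\sqrt N\qquad\text{and}\qquad\tr(e^{-\bar H(Z)})/N
\]
both lie within $C\epsilon$ of one. Both are $C/\sqrt N$-Lipschitz, the second by \eqref{eq:lip}. The same is then true of $\xi$. Let $\kappa$ be its conditional median and apply \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Split $A=[A',A'']$ after $h$ columns, split $X$ into $X',X''$ after $h$ rows, and put $F=A''A''^\top$. We first show that
\begin{equation}\label{eq:nys}
E\|F\|_F^2\lesssim(\tr\Psi)^2/h .
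\end{equation}
This is a Nystr\"om error bound of a familiar kind \cite{GM}. We use a trace decrement argument in the style of \cite{CETW}.

The first $h$ rows of $O$ span a uniformly distributed subspace. Hence $O^\top FO$ has the law of $F_h$, where $F_0=\Psi$ and
\[
F_{t+1}=F_t-\frac{F_tz_tz_t^\top F_t}{z_t^\top F_tz_t}
\]
for independent standard normal vectors $z_t$. Conditionally on $F_t$, the Cauchy--Schwarz inequality gives
\[
E(\tr F_t-\tr F_{t+1})\ge\frac{(E\|F_tz_t\|)^2}{\tr F_t}\ge\frac{2\|F_t\|_F^2}{\pi\tr\Psi}.
\]
The matrices $F_t$ are positive semidefinite and decreasing, so summing over $t<h$ proves \eqref{eq:nys}.

Now $A(W-wI)A^\top=T_1+T_2+T_2^\top+T_3-wF$, where
\[
T_1=A'(W^{[h]}-wI)A'^\top,\quad T_2=\tfrac1\nu A'X'\Omega X''^\top A''^\top,\quad T_3=\tfrac1\nu A''X''\Omega X''^\top A''^\top .
\]
On $\cE$ we have $w\le\|W^{[h]}\|\lesssim\|X'\|^2/\nu$, and the last quantity has a bounded second moment. Lemma \ref{lem:haar} then gives the required bound for $T_1$, and \eqref{eq:nys} gives it for $wF$. Averaging over rotations of the rows of $X'$ shows that
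\[
E[1_\cE\|T_2\|_F^2]\lesssim\frac{\tr\Psi}{h\nu^2}\,E\big[\|X'\|^2\|A''X''\|_F^2\big]\lesssim\frac{(\tr\Psi)^2}h .
\]
Lastly, $0\preceq T_3\preceq CA''X''X''^\top A''^\top/\nu$ on $\cE$. The Wishart second moment gives
\[
E[1_\cE\|T_3\|_F^2]\lesssim E\|F\|_F^2+(\tr\Psi)^2/\nu\lesssim(\tr\Psi)^2/h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Work in the rotated coordinates. Apply Theorem \ref{thm:mle} to the sub-array, whose size is $N'=q\nu_1\asymp\bar p_1\nu_1$. Then $\Pr(\cE^c)\lesssim1/N'\le\rho(r)$. On $\cE$,
\[
\delta=\frac\xi\kappa\bigotimes_jA_j\frac{W_j}{w_j}A_j^\top .
\]
Here $W_j=e^{-H_j}$ and $w_j=\tr(W_j)/p_j$ for $j\ge2$, while
\[
W_1=Z_{(1)}\Omega Z_{(1)}^\top/\nu_1,\qquad\Omega=I_n\otimes e^{H_2}\otimes\cdots\otimes e^{H_k},\qquad w_1=\tr(W_1^{[q]})/q .
\]
Indeed, the likelihood equation for mode 1 reads $W_1^{[q]}=\hat\sigma e^{-H_1}$, so $\prod_jw_j=\xi$ and $w_1\ge\frac12$. The scalar $\xi/\kappa$ contributes $O(1/N')$ to the risk.

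Let $J=\{1,\ldots,k\}$ if $q=p_1$, and let $J=\{2,\ldots,k\}$ otherwise. Condition on the random rotation, on $\cE$, and on the spectra of the $H_j$. By invariance, the matrices $W_j/w_j$ for $j\in J$ are then independent Haar conjugates, each with mean $I$. The conditional expected loss $\ell$ of the product of the factors in $J$ is therefore $\prod_{j\in J}(1+v_j)-1$, where $v_j$ is the conditional expected loss of factor $j$.

Lemma \ref{lem:haar} gives $v_j\lesssim r_j\|H_j\|^2/p_j$. Moreover $\min\{1,\prod_j(1+v_j)-1\}\le2\sum_jv_j$. By \eqref{eq:tail}, the factors in $J$ contribute at most
\[
C\sum_{j\in J}r_jp_j/N'\lesssim\rho(r).
\]
If $q<p_1$, then $q\asymp\nu_1$, and Lemma \ref{lem:ext} with $h=q$ bounds the contribution of the first factor by $Cr_1/\nu_1$. At most two applications of \eqref{eq:prod} complete the proof.
\end{proof}

In the next four proofs, $h=2s$, $q=4s$ and $b=\lfloor\sqrt s\rfloor$, with $s$ large.

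\begin{aux}\label{aux:minor}
Let $W=\diag(e^{\alpha_1},\ldots,e^{\alpha_q})$ with $\sum_i\alpha_i=0$, and let $U$ be a uniformly distributed $q\times h$ matrix with orthonormal columns. Then
\[
E\det(U^\top WU)^{-s/4}\le\exp\big(Cq^2-s\|\alpha\|_1/48\big).
\]
\end{aux}
\begin{proof}
Put $\theta=s/4$ and order $\alpha$ decreasingly. Write $W=\diag(W',W'')$ with blocks of sizes $s$ and $3s$. The partial sums of $\alpha$ form a concave sequence that vanishes at $0$ and $q$ and has maximum $\|\alpha\|_1/2$. Hence $\log\det W'\ge\|\alpha\|_1/8$.

Let $G$ be a $q\times h$ standard normal matrix. Its polar factor $U$ is independent of $G^\top G$, and $E\det(G^\top G)^{-\theta}\ge q^{-h\theta}$ by Jensen's inequality. Thus
\[
E\det(U^\top WU)^{-\theta}\le q^{h\theta}E\det(G^\top WG)^{-\theta}.
\]
Let $G'$ consist of the first $s$ rows of $G$. Rotate the columns of $G$, using $G'$ alone, so that the last $s$ columns of $G'$ vanish. The lower right $3s\times s$ block $G''$ of the rotated matrix is standard normal and independent of $G'$. Taking a Schur complement gives
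\[
\det(G^\top WG)\ge\det W'\,\det(G'G'^\top)\,\det(G''^\top G'')\,\det(V^\top W''V),
\]
where $V$ is the polar factor of $G''$. The three random factors are independent.

Each of the first two is a product of $s$ independent chi-squared variables with more than $s$ degrees of freedom. Such variables satisfy
\[
E(\chi^2_d)^{-\theta}=2^{-\theta}\,\Gamma(d/2-\theta)/\Gamma(d/2)\le(C/s)^\theta.
\]
The matrix angular central Gaussian density \cite{Chi} integrates to one, which says that
\[
E\det(V^\top W''V)^{-3s/2}=(\det W'')^{-s/2}.
\]
By Jensen's inequality, $E\det(V^\top W''V)^{-\theta}\le(\det W'')^{-\theta/3}=(\det W')^{\theta/3}$. Multiplying these bounds gives $e^{Cq^2}(\det W')^{-2\theta/3}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
The change of variables from $V$ to $W$ preserves $\mu$ and multiplies the leading minors by constants. So $W$ has density proportional to
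\[
\pi(W)=Q^{-q^2/2}\big(\det W_1^{[h]}\det W_2^{[h]}\big)^{-s/4},\qquad Q=\langle Z,(W_1\otimes W_2\otimes W_3)^{-1}Z\rangle,
\]
where $Z$ is here a $q\times q\times2$ standard normal array.

Let $\alpha,\beta,\gamma$ be the vectors of log-eigenvalues of $W_1,W_2,W_3$. Each sums to zero and is parameterized by all but its last coordinate. Under $\mu$ the eigenvectors are Haar distributed. By \cite[Thm 3.2.17]{Mui}, we can normalize $\mu$ so that the log-eigenvalues have Lebesgue density
\[
\sinh|\gamma_1|\prod_{i<i'}\sinh\frac{|\alpha_i-\alpha_{i'}|}2\prod_{j<j'}\sinh\frac{|\beta_j-\beta_{j'}|}2 .
\]
This is at most $\exp\{|\gamma_1|+q^2(D_\alpha+D_\beta)/4\}$, where $D_\alpha=q^{-2}\sum_{i,i'}|\alpha_i-\alpha_{i'}|\le2\|\alpha\|_1/q$ and $D_\beta$ is defined likewise.

\emph{The normalizing constant.} The set where all $\|\log W_j\|\le1$ has measure at least $e^{-Cq^2}$. To see this, restrict each $\alpha_i$ with $i<q$ to lie within $1/(4q^2)$ of $(2i-q-1)/(2q)$. Then $|\alpha_i-\alpha_{i'}|\ge|i-i'|/(2q)$ for all $i,i'$, and
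\[
\prod_{i<i'}\frac{|i-i'|}q\ge\Big(\frac{q!}{q^q}\Big)^q\ge e^{-q^2}.
\]
The same restriction is used for $\beta$. On the set in question, $Q\le e^3\|Z\|^2$ and both minors are at most $e^h$. Since $\|Z\|^2\le4q^2$ with probability at least $1-e^{-cq^2}$, with that probability
\begin{equation}\label{eq:den}
\int\pi\,d\mu\ge q^{-q^2}e^{-Cq^2}.
\end{equation}

\emph{The tail.} Put $x_{ijl}=\alpha_i+\beta_j+\gamma_l$, and let $T$ be the average of the $2q^2$ numbers $|x_{ijl}-u|$. Apply the identity $Q^{-\theta}=\Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}e^{-tQ}dt$ with $\theta=q^2/2$, and substitute $2t=e^u$. Since $(1+e^y)^{-1/2}\le e^{-y/4-|y|/4}$ and $\sum x_{ijl}=0$,
\[
EQ^{-q^2/2}\le\frac1{\Gamma(q^2/2)}\int e^{uq^2/2}\prod_{i,j,l}(1+e^{u-x_{ijl}})^{-1/2}du\le q^{-q^2}e^{Cq^2}\int e^{-q^2T/2}\,du .
\]
Let $F_1,F_2$ be the empirical distribution functions of the $\alpha_i$ and of the $u-\beta_j$. Then
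\[
\frac2{q^2}\sum_{i,j}|\alpha_i+\beta_j-u|-D_\alpha-D_\beta=2\int(F_1-F_2)^2\ge0 .
\]
Averaging over $l$ and using Jensen's inequality gives $D_\alpha+D_\beta\le2T$. Jensen's inequality also gives $|u|\le T$, and hence each of $\|\alpha\|_1/q$, $\|\beta\|_1/q$ and $|\gamma_1|$ is at most $2T$.

Integrate $E\pi$ over the eigenvectors using Lemma \ref{aux:minor}. What remains to be integrated over $(\alpha,\beta,\gamma,u)$ is at most $q^{-q^2}e^{Cq^2}$ times the exponential of
\begin{align*}
-\frac{q^2T}2+\Big(\frac14-\frac1{384}\Big)q^2(D_\alpha+D_\beta)+|\gamma_1|&\le-\frac{q^2T}{192}+2T\\
&\le-cq^2\Big(\frac{\|\alpha\|_1+\|\beta\|_1}q+|\gamma_1|+|u|\Big).
\end{align*}
Consequently, for every $K\ge0$,
\[
E\int_{\|\alpha\|_1+\|\beta\|_1\ge Kq}\pi\,d\mu\le q^{-q^2}e^{(C-cK)q^2}.
\]
The case $K=0$ proves integrability. For a large universal $K$, comparison with \eqref{eq:den} proves the probability bound.
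\end{proof}

\begin{aux}\label{aux:det}
(i) For a standard normal matrix $G$, $\operatorname{Var}\Lambda(G)\lesssim1/s$ and $\Pr(|\Lambda(G)-E\Lambda(G)|>1)\lesssim e^{-cb}$.

(ii) Let $B$ be a Haar conjugate of a fixed symmetric traceless $h\times h$ matrix with norm $O(1)$. There is an event $\mathcal F$ of probability at least $1-e^{-b}$ on which $|\Lambda(I+B)|\le1$, and $E[1_{\mathcal F}\Lambda(I+B)^2]\lesssim1/s$.
\end{aux}
\begin{proof}
(i) By Gram--Schmidt, $(\det G^{[i]})^2=\prod_{l\le i}\chi_{l,i}$. Here $\chi_{l,i}$ is the squared norm of the projection of row $l$ onto the space of vectors that are supported on the first $i$ coordinates and orthogonal to the earlier rows. These spaces increase with $i$ and have dimension $i-l+1$. The families $(\chi_{l,i})_i$ are therefore independent for different $l$, and each is distributed as the partial sums of squared standard normals.

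For $l\le i\le i'$, the ratio $\chi_{l,i}/\chi_{l,i'}$ is independent of $\chi_{l,i'}$. Thus
\[
\operatorname{Cov}(\log\chi_{l,i},\log\chi_{l,i'})=\operatorname{Var}(\log\chi_{l,i'})\lesssim\frac1{i'-l+1}.
\]
Summing over $l$ bounds the covariance of two log-determinants by $C\{1+\log(2b/(i'-i+1))\}$. This has a bounded average over $b<i\le i'\le2b$, so $\operatorname{Var}\Lambda(G)\lesssim b^{-2}$. The centred variables $\log\chi_{l,i}$ are uniformly subexponential. Bernstein's inequality and a union bound over $i$ give the tail bound.

(ii) For a fixed unit vector $x$, concentration on the sphere \cite{Ver} shows that $x^\top Bx$ is centred and subgaussian with variance proxy $C/h$. A net of the unit sphere of $\mathbb R^{2b}$ gives
\[
\|B^{[2b]}\|\le C\sqrt{b/h}\le\tfrac12
\]
with probability at least $1-e^{-b}$. On this event $|\Lambda(I+B)|\le\log2$, and $\Lambda(I+B)$ differs from the average of the numbers $\tr(B^{[i]})/i$ by at most $Cb/h\lesssim s^{-1/2}$. That average is a convex combination of diagonal entries of $B$, so its second moment is $O(1/h)$.
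\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Work in the rotated coordinates and let $Z_1,Z_2$ be the two whitened slices. The joint law of $(Z_1,Z_2,W_1,W_2)$ does not depend on the random rotations. It is invariant under an orthogonal transformation of the first $h$ rows of the slices, with $W_1$ conjugated accordingly and $W_2$ unchanged. The corresponding statement holds for columns.

Suppose that $\tr|\log W_2|\le Kq$. By interlacing, every leading block of $W_2$ satisfies the same bound. In particular $W_2^{[h]}\succeq e^{-8K}\Pi$, where $\Pi$ projects onto its top $\lceil3h/4\rceil$ eigenvectors. By invariance, $\Pi$ is uniformly distributed given this event. So $\lambda_{\min}(\Pi^{[s]})$ is stochastically at least $s_{\min}(G')^2/\|G\|^2$, where $G$ is a $2s\times s$ standard normal matrix and $G'$ consists of its first $\lceil3s/2\rceil$ rows. This ratio exceeds a universal constant with probability at least $1-Ce^{-cs}$.

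Let $\Omega=(W_2^{[s]})^{-1}$, let $X$ consist of the first $s$ columns of $Z_1$, and let $X'$ consist of the first $h$ rows of $X$. By Lemma \ref{lem:pilot} and the preceding paragraph, the event
\[
\cE_1=\big\{\|\Omega\|\le C,\ \ \det\Omega\ge e^{-Kq},\ \ c\sqrt s\le s_{\min}(X')\le\|X'\|\le C\sqrt s\big\}
\]
has probability at least $1-Ce^{-cs}$. By triangularity,
\[
S_1=\lambda_1A_1M_1A_1^\top,\qquad M_1=X\Omega X^\top/s,
\]
for a scalar $\lambda_1>0$. Put $w_1=\tr(M_1^{[h]})/h$. On $\cE_1$ we have $\|M_1^{[h]}\|\lesssim1$ and
\[
w_1\gtrsim\tr(\Omega)/s\ge(\det\Omega)^{1/s}\gtrsim1 .
\]
Define $\cE_2,\lambda_2,M_2,w_2$ symmetrically. Lemma \ref{lem:ext} with $\nu=s$ gives
\begin{equation}\label{eq:factors}
E\,L\big(S_j/(\lambda_jw_j),\Sigma_j\big)\lesssim r_j/s,\qquad j=1,2 .
\end{equation}

Next, $Y(t)=(t^\top\Sigma_0t)^{1/2}A_1G_tA_2^\top$ with $G_t$ standard normal. The terms $\Lambda(A_j)$ cancel in the definition of $g$, leaving
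\[
\lambda_1w_1\lambda_2w_2\,g(t)=(t^\top\Sigma_0t)\,e^{\zeta_t},\qquad
\zeta_t=2\{\Lambda(G_t)-E\Lambda(G)\}-\sum_{j=1}^2\Lambda(M_j/w_j).
\]
Given $\cE_j$ and its spectrum, the matrix $M_j^{[h]}/w_j-I$ satisfies the hypothesis of Lemma \ref{aux:det}(ii). The two parts of that lemma give $E\min(1,\zeta_t^2)\lesssim1/s$.

Since $m<C_0$, the matrix $S_0$ involves a bounded number of vectors $t$, and each satisfies $t^\top\Sigma_0t\le4\|\Sigma_0\|_F$. Polarization therefore gives $E\,L(\lambda_1w_1\lambda_2w_2S_0,\Sigma_0)\lesssim1/s$. Combine this with \eqref{eq:factors} using \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{The case $p_1\le\nu_1$.} Here $\nu_j=np/p_j$ for every $j$. Put
\[
a_j=\lfloor R_j/2\rfloor,\qquad \theta=\tfrac18\min\{1,1/\rho(R)\},\qquad \tau_j^2=\theta/\nu_j .
\]
Let $T_j$ be independent $a_j\times a_j$ matrices with independent entries uniform on $\{\pm\tau_j\}$, and set
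\[
\Sigma_j=\diag\left(\begin{bmatrix}I&T_j^\top\\T_j&I+T_jT_j^\top\end{bmatrix},\ \epsilon I_{p_j-2a_j}\right).
\]
The first block is not a multiple of the identity, so $r_j<2a_j\le R_j$ for small $\epsilon$.

After the other modes are whitened, $T_j$ is the coefficient matrix in a regression with $\nu_j$ observations, standard normal covariates and standard normal noise. Changing one of its signs costs Kullback--Leibler divergence $2\nu_j\tau_j^2\le\frac14$. By Pinsker's inequality, the total variation distance is strictly below $\frac12$. Any guess of a given sign is therefore wrong with probability at least $\frac14$.

Let $P_i$ project onto the first $2a_i$ coordinates and put $D=\prod_i2a_i$. For $u,v\le a_j$, let $B_{juv}$ be the Kronecker product with $e_{a_j+u}e_v^\top$ in position $j$ and $P_i$ in every other position. These matrices are orthogonal and have squared norms $D/(2a_j)$. Also
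\[
\langle\Sigma,B_{juv}\rangle=[T_j]_{uv}\prod_{i\ne j}\tr(P_i\Sigma_i),\qquad\tr(P_i\Sigma_i)\ge2a_i .
\]
Guess each sign from $\langle\delta,B_{juv}\rangle$, and let $N_j$ count the errors in mode $j$. Bessel's inequality gives
\[
\|\delta-\Sigma\|_F^2\ge D\Delta,\qquad\Delta=\sum_j\frac{\tau_j^2N_j}{2a_j}.
\]
Put $\Delta_*=\sum_ja_j\tau_j^2/2\ge\theta\rho(R)/8$. Since $\Delta\le\Delta_*$ and $E\Delta\ge\Delta_*/4$, we have $\Pr(\Delta\ge\Delta_*/8)\ge\frac18$.

In the limit $\epsilon\to0$,
\[
E\|\Sigma_j\|_F^2\to2a_j+4a_j^2\tau_j^2+E\|T_jT_j^\top\|_F^2\le2a_j(1+a_j\tau_j^2)^2 .
\]
As $\prod_j(1+a_j\tau_j^2)^2\le e^{\theta\rho(R)}<2$, we get $E\|\Sigma\|_F^2\le2D$ for small $\epsilon$. Thus $\Pr(\|\Sigma\|_F^2>32D)\le\frac1{16}$. With probability at least $\frac1{16}$, the loss $L$ is at least $\Delta_*/256\gtrsim\min\{1,\rho(R)\}$.

\emph{The case $p_1>\nu_1$.} Replacing $R_1$ by $\min(R_1,\nu_1)$ does not change $\min\{1,\rho(R)\}$. Use the preceding prior for the dimensions $(\nu_1,p_2,\ldots,p_k)$, which have the same numbers $\nu_j$. Let $\Sigma_1'$ be the first factor and let $Y'$ be the $\nu_1\times\nu_1$ flattening of the data. Extend it to
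\[
Y_{(1)}=\begin{bmatrix}Y'\\FY'+\epsilon'Y''\end{bmatrix}.
\]
Here $F$ has independent entries uniform on $[-\epsilon,\epsilon]$. Given the factors, $Y''$ is independent of $(F,Y')$ and has independent centred normal rows with covariance $I_n\otimes\Sigma_2\otimes\cdots\otimes\Sigma_k$.

Given $F$ and the signs, this is a Kronecker model. Its first factor is positive definite and is uniformly within $o(1)$ of $\diag(\Sigma_1',0)$ as $\epsilon,\epsilon'\to0$. The bounds on $r_1$ and $E\|\Sigma\|_F^2$ therefore persist.

Fix such an $\epsilon$. Since $Y'$ is almost surely invertible, $FY'$ has a density given $Y'$. By continuity of translation in $L^1$, the law of the data given the signs converges in total variation to that of $(Y',FY')$ as $\epsilon'\to0$. The limit is a randomization of $Y'$ that does not involve the signs. For small $\epsilon'$, neighbouring sign patterns thus remain within total variation distance $\frac12$. The rest of the argument is unchanged.

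\emph{A single matrix.} Let $\mathcal B_j$ be the group of invertible lower triangular $p_j\times p_j$ matrices with first entry one. Almost surely, LU factorization gives
\[
Z=zU_1JU_2^\top,\qquad z=Z_{11},\quad U_j\in\mathcal B_j,\quad J=[I_{p_2},0]^\top.
\]
Choose a compact set that contains $(U_1,U_2)$ with probability at least $1-\eta$. The group $\mathcal B_1\times\mathcal B_2$ is solvable and hence amenable. By Reiter's condition \cite{BM}, it carries a compactly supported probability measure that moves by at most $\eta$ in total variation under right translation by any element of this set.

Draw $(B_1,B_2)$ from that measure, and put $D_j=\diag(1,\epsilon,\ldots,\epsilon)$. For $\sigma\in\{1,2\}$, let
\[
Y=\sigma D_1B_1ZB_2^\top D_2=\sigma z\,D_1(B_1U_1)J(B_2U_2)^\top D_2 .
\]
The law of $Y$ is within $2\eta$ of that of $\sigma zD_1B_1JB_2^\top D_2$, which depends on $\sigma$ only through $\sigma z$. The total variation distance between $N(0,1)$ and $N(0,4)$ is less than $\frac13$. For small $\eta$, every test between the two equally likely values of $\sigma$ therefore errs with probability at least $\frac14$.

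As $\epsilon\to0$, the matrix $D_jB_j$ tends to $e_1e_1^\top$, uniformly over the prior. Hence $r_1,r_2\le2$ for small $\epsilon$, and $\Sigma\to\sigma^2e_1e_1^\top\otimes e_1e_1^\top$. Consider the test that compares the first entry of $\delta$ with $2$. Whenever it errs, $L\ge\frac14-o(1)$. So $\cM(R)\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $m=1$ exactly when $(n,k)=(1,2)$. The statements about $L$ follow from Theorems \ref{thm:many}, \ref{thm:few} and \ref{thm:lower}. The lower bounds carry over to $\ell\ge L$, and the zero estimator has $\ell=1$. It remains to bound the untruncated risk when $m\ge2$ and $\rho(r)\le1$.

We claim that $\|\delta\|_F\lesssim\|\Sigma\|_F$ outside an event $\mathcal B$ of probability at most $Ce^{-c\sqrt{\nu_1}}$. In Theorem \ref{thm:many}, the scalar and the product of the factors in $J$ have bounded relative norm on $\cE$, since $\sum_j\|H_j\|\le1$. In Theorem \ref{thm:few}, the variables $\zeta_t$ are bounded with the required probability by Lemma \ref{aux:det}.

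Each remaining normalized factor is, on its good event, at most $CA_jXX^\top A_j^\top/\nu$ in the positive semidefinite order, where $r_j\lesssim\nu\asymp\nu_1$. The function $\|A_jXX^\top A_j^\top/\nu\|_F^{1/2}$ is the Schatten 4-norm of $A_jX/\sqrt\nu$. It has mean $O(\|\Sigma_j\|_F^{1/2})$ and Lipschitz constant at most $(\|\Sigma_j\|_F/\nu)^{1/2}$. Gaussian concentration completes the proof of the claim.

Let $\delta'$ be the projection of $\delta$ onto the centred Frobenius ball of radius $\nu_1^2Q$, where $Q=\|Y\|^2/n$. Since $Ee^{-tQ/\tr\Sigma}\le(1+2t)^{-1/2}$, Markov's inequality with $t=\nu_1^2$ gives $\Pr(\nu_1^2Q<\tr\Sigma)\lesssim1/\nu_1$. The ball therefore misses $\Sigma$ with probability $O(1/\nu_1)$, and in that case $\ell(\delta',\Sigma)\le4$.

If the ball contains $\Sigma$, projection does not increase the loss. Off $\mathcal B$ we then have $\ell(\delta',\Sigma)\le\ell(\delta,\Sigma)\lesssim L(\delta,\Sigma)$. Finally, $EQ^4\lesssim(\tr\Sigma)^4$ and $(\tr\Sigma)^2/\|\Sigma\|_F^2=\prod_jr_j\le\nu_1^2$. The Cauchy--Schwarz inequality gives
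\[
E[1_{\mathcal B}\,\ell(\delta',\Sigma)]\lesssim\nu_1^6\Pr(\mathcal B)^{1/2}\lesssim1/\nu_1 .
\]
As $1/\nu_1\le\rho(r)$, we conclude that $E\,\ell(\delta',\Sigma)\lesssim\rho(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Take $R_j=p_j$. If $p_1\le\nu_1$, then $\rho(R)=\sum_jp_j^2/(np)$. If $p_1>\nu_1$ or $(n,k)=(1,2)$, both of these quantities exceed one. This gives the rate. For the last statement, put $x=p_1^2/(np)$. For $j\ge2$ we have $p_j^2/(np)\le\min(x,2^{2-k})\le2^{1-k/2}\sqrt x$. Hence $x\le\sum_jp_j^2/(np)\le x+C\sqrt x$.
\end{proof}

\end{document}
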